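\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{\mathbb{C}}
\begin{document}
\title{Supersymmetric Two-Boson Equation:\\ Wronskian Solutions and Their Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bilinear form of the supersymmetric two-boson equation is solved by a pair of ordinary Wronskians with odd parameters. Over any finite Grassmann algebra, these are proved to give every solution which is rational in $x$ and in exponentials $e^{\gamma x}$ and whose body has nonpositive degree in $x$. We also show that Kaup's solitons have supersymmetric extensions, but none with bounded, localized fermions.
\end{abstract}

\section{Introduction}

Solitons and rational solutions are the best known explicit solutions of an integrable equation, and a basic problem is to find all of them. For the Korteweg--de Vries (KdV) equation this study goes back to Airault, McKean and Moser \cite{amm}. Related characterizations of rational, periodic and elliptic potentials are reviewed in \cite{gw}.

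The Broer--Kaup (BK) or two-boson system \cite{broer,kaup} is especially rich in such solutions. It has solitons on a nonzero background \cite{kaup,hs}, waves which fuse and split \cite{skm}, and rational solutions \cite{nh}. Hirota derived Wronskian solutions by the reduction $pq=c$ of the modified KP equation \cite{hirota}.

Brunelli and Das \cite{bd} introduced the supersymmetric two-boson (sTB) equation. For an even superfield $U$ and an odd superfield $\alpha$ it is
\begin{equation}\label{stb}
U_t=(-U_x+U^2+2{\cal D}\alpha)_x,\qquad
\alpha_t=(\alpha_x+2U\alpha)_x,
\end{equation}
with ${\cal D}=\partial_\theta+\theta\partial_x$. Liu and Yang \cite{ly} bilinearized it and obtained fusion and fission solutions, in which one tau function is a single exponential. They asked whether Kaup's solitons have supersymmetric counterparts.

Fusion and fission solutions were later found for the next flow, the $N=2$, $a=4$ KdV equation \cite{zlsw,kh}. Darboux transformations and superposition formulae for (\ref{stb}) are given in \cite{xl,nlx}. Explicit families of solutions are also known for the related f-Toda chain \cite{ls} and for constrained super KP hierarchies \cite{anp}. To our knowledge, the solitons and rational solutions of (\ref{stb}) have not been classified.

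This Note gives such a classification. One Wronskian formula produces all solutions which are rational in $x$ and finitely many exponentials, under a single growth condition on the body. The exponents are arbitrary complex numbers, the background may be zero or not, and the nilpotent components may grow. No tau function is assumed to exist, so the result also shows that the bilinear form of \cite{ly} misses none of these solutions.

Section 2 writes the bilinear form in components. The Wronskians are constructed in section 3, and their completeness, which is the main result, is proved in section 4. Section 5 answers the question about Kaup's solitons. A discussion and an appendix of identities follow.

\section{Bilinear Form}

Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be the complex Grassmann algebra with generators $\zeta_1,\dots,\zeta_L$. A function $X=\sum_I X_I\zeta^I$ has the {\em components} $X_I$ and the {\em body} $X^\circ=X_\emptyset$. A prime means $\partial=\partial_x$. With
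\[
U=u+\theta(\nu-\mu),\qquad \alpha=\nu+\theta v,
\]
where $u,v$ are even and $\mu,\nu$ are odd, (\ref{stb}) becomes
\begin{equation}\label{comp}
\begin{aligned}
u_t&=(-u'+u^2+2v)', & \mu_t&=(-\mu'+2u\mu)',\\
v_t&=(v'+2uv-2\mu\nu)',\qquad & \nu_t&=(\nu'+2u\nu)'.
\end{aligned}
\end{equation}

Let $H=D_t+D_x^2$, that is, $Hf\cdot g=f_tg-fg_t+f''g-2f'g'+fg''$. It is shown in \cite{ly} that
\begin{equation}\label{sub}
U=\Big(\ln\frac{\tau_2}{\tau_1}\Big)',\qquad \alpha=({\cal D}\ln\tau_2)'
\end{equation}
solve (\ref{stb}) whenever
\begin{equation}\label{bi}
H\tau_1\cdot\tau_2=0,\qquad
H({\cal D}\tau_1)\cdot\tau_2-H\tau_1\cdot({\cal D}\tau_2)=0 .
\end{equation}
Applying ${\cal D}$ to the first equation, we see that the second may be replaced by $H\tau_1\cdot{\cal D}\tau_2=0$. For $\tau_1=f+\theta\phi$ and $\tau_2=g+\theta\psi$, the system (\ref{bi}) is therefore equivalent to
\begin{equation}\label{bic}
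Hf\cdot g=Hf\cdot\psi=H\phi\cdot g=0,\qquad Hf\cdot g'+H\phi\cdot\psi=0,
\end{equation}
and (\ref{sub}) reads
\begin{equation}\label{subc}
u=(\ln (g/f))',\quad v=(\ln g)'',\quad \mu=(\phi/f)',\quad \nu=(\psi/g)'.
\end{equation}

\section{Solutions}

By a {\em heat function} we mean a holomorphic $\Lambda$-valued solution of $h_t=h''$ on a polydisc or on $\C^2$. An example is $e(\lambda)=\exp(\lambda x+\lambda^2t)$.

Fix $c,k\in\C$. For each heat function $h$ there is a heat function $\hat h$ with $\hat h'-k\hat h=h$, unique up to a constant multiple of $e(k)$. We put
\[
Zh=h'+c\hat h,\qquad\mbox{that is,}\qquad Z=\partial+c(\partial-k)^{-1}.
\]
The Wronskian with respect to $x$ is denoted by $W$.

\begin{proposition}\label{p1}
Let $h_0,\dots,h_n$ be even heat functions such that
\[
F=W(h_1,\dots,h_n),\qquad G=W(h_1,\dots,h_n,h_0)
\]
have nonzero bodies, and let $V$ be their $\Lambda_0$-span. Let $\chi$ be an odd heat function and $\beta_1,\dots,\beta_n$ odd constants. If
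\begin{equation}\label{cond}
c\,e(k)\in V,\qquad Zh_j+\chi\beta_j\in V\quad(j=1,\dots,n),
\end{equation}
then the bilinear system (\ref{bi}) is solved by
\begin{equation}\label{tau}
\begin{aligned}
\tau_1&=e^{c(x+2kt)^2/2-ct}\;W(h_1-\theta\beta_1h_0,\dots,h_n-\theta\beta_nh_0),\\
\tau_2&=e^{c(x+2kt)^2/2+ct}\;W(h_1,\dots,h_n,h_0+\theta\chi).
\end{aligned}
\end{equation}
\end{proposition}

The first condition in (\ref{cond}) makes the second independent of the choice of $\hat h_j$. For $\chi=0$, conditions of this kind are familiar from \cite{hirota,os}. The term $\chi\beta_j$ accounts exactly for the action of the fermions on the bosons.

\medskip
\noindent{\em Proof}: Write $G[h_j\to h]$ for $G$ with $h_j$ replaced by $h$, and put
\[
F_j=F[h_j\to h_0],\qquad \Gamma=G[h_0\to\chi].
\]
Apart from the exponential prefactors, $f,g,\phi,\psi$ are $F$, $G$, $-\sum_j\beta_jF_j$ and $\Gamma$. The prefactors contribute $-2c$ to $D_t$ and $2c$ to $D_x^2$, so they factor out of $H$. The first three equations of (\ref{bic}) now follow from (\ref{A1}).

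For the last equation we use (\ref{A3}), and then (\ref{cond}), to get
\[
G'+c(x+2kt)G=\mbox{const}\cdot G+G[h_0\to Zh_0]-\sum_{j=1}^nG[h_j\to\chi]\,\beta_j .
\]
Hence
\begin{eqnarray*}
HF\cdot\big(G'+c(x+2kt)G\big)
&\overset{(\ref{A1})}{=}&-\sum_j\big(HF\cdot G[h_j\to\chi]\big)\beta_j\\
&\overset{(\ref{A2})}{=}&-\sum_j(HF_j\cdot\Gamma)\beta_j
\;=\;H\Big(\sum_j\beta_jF_j\Big)\cdot\Gamma ,
\end{eqnarray*}
which is the required equation. \hfill$\Box$

\medskip
\noindent{\bf Zero background.} For $c=0$ and $n=0$ we have $\tau_1=1$ and $\tau_2=h_0+\theta\chi$. Sums of exponentials then give the solutions of \cite{ly}.

For $c=0$ and $n\ge1$, choose $h_1$, $\chi$ and the $\beta_j$ freely and put
\begin{equation}\label{hankel}
h_{j+1}=h_j'+\chi\beta_j\quad (1\le j\le n),\qquad h_0=h_{n+1}.
\end{equation}
Polynomials $h_1,\chi$ with $\deg_x h_1^\circ\ge n$ give rational solutions. Next take
\[
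h_1=\sum_{i=1}^Nd_ie(\lambda_i),\qquad \chi=\sum_{i=1}^N\eta_ie(\lambda_i),
\]
with $N>n$, distinct real $\lambda_i$, $d_i>0$ and odd $\eta_i$. By the Cauchy--Binet formula, $\tau_1$ is a combination of the products of $n$ different $e(\lambda_i)$, and each product enters the body with a positive coefficient. The same holds for $\tau_2$ with $n+1$ factors. So all four fields are smooth and bounded on $\mathbb{R}^2$, and $\mu,\nu\to0$ as $x\to\pm\infty$.

\medskip
\noindent{\bf Nonzero background.} Let $c\ne0$, $k=0$, $n=N$ and $h_0=1$. Take nonzero $\lambda_j\in\C$ with $\lambda_j^2\ne c$ and with distinct $z_j=\lambda_j+c/\lambda_j$. For $d_j\in\C$ and $2N$ arbitrary odd constants $\eta_j,\beta_j$, put $\chi=\sum_l\eta_le(\lambda_l)$ and
\begin{equation}\label{kaup}
h_j=e(\lambda_j)+d_je(\tilde\lambda_j)+\sum_{l\ne j}\frac{\eta_l\beta_j}{z_j-z_l}\,e(\lambda_l),
\qquad
\tilde\lambda_j=\frac{c}{\lambda_j}+\frac{c\,\eta_j\beta_j}{c-\lambda_j^2}.
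\end{equation}
Since $\beta_j^2=0$, we have $\tilde\lambda_j+c/\tilde\lambda_j=z_j+\eta_j\beta_j$ and
\[
Zh_j+\chi\beta_j=(z_j+\eta_j\beta_j)h_j .
\]
Thus (\ref{cond}) holds. The body is Kaup's $N$-soliton solution in the form of \cite{hirota}.

\section{Completeness}

Let ${\cal M}$ be the field of meromorphic functions of $t$ on a disc. Let $E_i=e^{\gamma_ix}$, where $\gamma_1,\dots,\gamma_r\in\C$ are linearly independent over $\mathbb{Q}$. Then $x,E_1,\dots,E_r$ are algebraically independent over ${\cal M}$, and any finite set of exponentials $e^{\gamma x}$ lies in a field of the form
\[
K={\cal M}(x,E_1,\dots,E_r).
\]
The degree of an element of $K$ in $x$ is that of its numerator minus that of its denominator, the $E_i$ being treated as independent variables.

We call a solution of (\ref{comp}) {\em elementary} if the components of $u,v,\mu,\nu$ lie in such a field and $u^\circ,v^\circ$ have degree $\le0$ in $x$. This class contains
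\begin{itemize}
\item all solutions which are rational in exponentials,
\item all solutions which are rational in $x$ and have a body bounded at $x=\infty$,
\item all solutions (\ref{sub}) given by a terminating Hirota expansion, with or without a common Gaussian factor.
\end{itemize}
By an {\em exponential polynomial} we mean a finite $\Lambda$-linear combination of the functions $x^it^je^{\gamma x+\gamma^2t}$, or at a fixed time of the functions $x^ie^{\gamma x}$.

\begin{proposition}\label{p2}
A solution of the sTB equation is elementary if and only if it is given by (\ref{sub}) and (\ref{tau}), for data as in Proposition \ref{p1} in which $h_0,\dots,h_n$ and $\chi$ are exponential polynomials.
\end{proposition}

\noindent{\em Proof}: Sufficiency is clear from (\ref{subc}), because a logarithmic derivative has degree $\le0$ in $x$.

For necessity we show that the formal resolvent of the linear problem is rational in a suitable parameter, and then recover the Wronskians from it. Three ideas are borrowed from the bosonic theory. These are the resolvent \cite{dickey}, the use of pole bounds to obtain finiteness (cf.\ \cite{amm,gw}), and the factorization of an operator with constant coefficients (cf.\ \cite{wilson}).

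\medskip
\noindent{\em Step 1. The resolvent.} Put
\[
\A=\begin{pmatrix}0&1&0\\-v&z-u&-\nu\\ \mu&0&0\end{pmatrix},
\]
\[
{\cal B}=\begin{pmatrix}-v&z+u&-\nu\\
\mu\nu-v'-(z+u)v&z^2-u^2+u'-v&-\nu'-(z+u)\nu\\
2u\mu-\mu'&\mu&0\end{pmatrix}.
\]
The system (\ref{comp}) is the equation $\A_t-{\cal B}'+[\A,{\cal B}]=0$; compare the superspace Lax pairs in \cite{bd,nlx}. Consider
\begin{equation}\label{lin}
\Psi'=\A\Psi,\qquad {\Psi^*}'=-\Psi^*\A,
\end{equation}
where $\Psi=(y,p,\omega)^T$, $\Psi^*=(y^*,p^*,\omega^*)$, and $\omega,\omega^*$ are odd. Writing $\Psi=p\,(a,1,b)^T$ and $\Psi^*=p^*(a^*,1,b^*)$, we obtain
\[
\sigma:=p'/p=z-u-va-\nu b,\qquad {p^*}'/p^*=-z+u-a^*,
\]
and
\begin{align*}
za&=1-a'+(u+va+\nu b)a, & za^*&=-v+b^*\mu+{a^*}'+(u-a^*)a^*,\\
zb&=\mu a-b'+(u+va+\nu b)b, & zb^*&=-\nu+{b^*}'+(u-a^*)b^* .
\end{align*}
These equations determine $a,b,a^*,b^*$ recursively as power series in $z^{-1}$ without constant term. Their coefficients are differential polynomials in the fields, and
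\begin{equation}\label{exp}
\frac1a=z-u+\frac{u'-v}{z}+O(z^{-2}),\quad b=O(z^{-2}),\quad a^*=-\frac vz+O(z^{-2}).
\end{equation}

Integrating locally for $p$ and $p^*$, we get formal solutions for which $e^{-zx}p$ and $e^{zx}p^*$ are invertible power series in $z^{-1}$. The product $\Psi^*\Psi$ does not depend on $x$, and we normalize it to be $1$. Then
\[
R=\Psi\Psi^*=\frac{(a,1,b)^T(a^*,1,b^*)}{1+a^*a+b^*b}=\sum_{s\ge0}R^{(s)}z^{-s}
\]
has differential polynomials as coefficients. It satisfies $R'=[\A,R]$, $R^2=R$ and $\mbox{str}\,R=R_{11}+R_{22}-R_{33}=1$.

Let $\tilde\Psi$ be any solution of $\tilde\Psi'=\A\tilde\Psi$ which is $e^{zx}$ times a Laurent series in $z^{-1}$. We claim that $\tilde\Psi=\Psi\kappa$, where $\kappa=\Psi^*\tilde\Psi$ is independent of $x$. After subtracting $\Psi\kappa$ we may assume $\Psi^*\tilde\Psi=0$. If $\tilde\Psi\ne0$, the equations $\tilde y'=\tilde p$ and $\tilde\omega'=\mu\tilde y$ show that the highest power of $z$ occurs only in $\tilde p$. It cannot cancel in $\Psi^*\tilde\Psi$, which proves the claim. The same argument applies to rows.

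This has two consequences. First, for an even supermatrix $M$ of Laurent series,
\begin{equation}\label{comm}
M'=[\A,M]\quad\Longrightarrow\quad MR=RM=\kappa R,\quad\kappa'=0 .
\end{equation}
Second, $\Psi_t={\cal B}\Psi+\kappa\Psi$ and $\Psi^*_t=-\Psi^*{\cal B}-\kappa\Psi^*$ for some even $\kappa$, which cancels in the entries of $R$. As computed in the Appendix, $(X_1,X_2,X_3,X_4)=(R_{22},R_{12},R_{32},R_{13})$ therefore solves
\begin{equation}\label{X}
\begin{aligned}
X_{1,t}&=X_1''+2uX_1'+2vX_2'+2\nu X_3'+2\mu X_4',\\
X_{2,t}&=-X_2''+2uX_2'+2X_1',\\
X_{3,t}&=-X_3''+2uX_3'+2\mu X_2',\\
X_{4,t}&=X_4''+2uX_4'-2\nu X_2' .
\end{aligned}
\end{equation}
This system does not contain $z$, so it holds for each coefficient of $z^{-s}$ separately. By $R'=[\A,R]$, the other entries are
\begin{equation}\label{rest}
\begin{aligned}
R_{11}&=X_1-X_2'-(z-u)X_2, & R_{21}&=-X_1'-vX_2-\nu X_3,\\
R_{31}&=\mu X_2-X_3'-(z-u)X_3,\quad & R_{23}&=X_4'-\nu X_2,
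\end{aligned}
\end{equation}
together with $R_{33}=R_{11}+R_{22}-1$.

\medskip
\noindent{\em Step 2. Bounds for the body.} From now on the solution is elementary. The field $K$ is the fraction field of the factorial ring ${\cal E}={\cal M}[x,E_1^{\pm1},\dots,E_r^{\pm1}]$. We use four kinds of degree $d$ on $K$, each the negative of a valuation:
\begin{itemize}
\item[(a)] the order of the pole along an irreducible $\pi\in{\cal E}$;
\item[(b)] the degree in $E_i$, or in $E_i^{-1}$;
\item[(c)] the degree in $x$;
\item[(d)] the exponent $(m,\gamma)$ of the leading monomial $x^me^{\gamma x}$, monomials being ordered lexicographically by $(m,\mbox{Re}\,\gamma,\mbox{Im}\,\gamma)$.
\end{itemize}
Let $\epsilon=1$ in case (a) and $\epsilon=0$ otherwise. For $w\in K$, both $d(w')$ and $d(w_t)$ are at most $d(w)+\epsilon$. Moreover $d(w')=d(w)+\epsilon$ in cases (a) and (b) if $d(w)\neq0$, and in case (d) if $\gamma\ne0$.

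In case (a) this equality holds because $\pi$ does not divide $\pi'$. Otherwise the degrees (b) and (c) would give $\pi'/\pi\in{\cal M}$, and $\pi$ would be a unit. In case (b) the leading term of $w$ is not in ${\cal M}$, so its derivative is nonzero. In case (d), $w'-\gamma w$ has lower degree than $w$.

We claim that in all cases
\begin{equation}\label{bal}
\delta:=\max\{d(u^\circ),\,d(v^\circ)/2\}\le\epsilon .
\end{equation}
For (c) this is the hypothesis. In the other cases suppose $\delta>\epsilon$. In case (d) the hypothesis then gives $\delta=(0,\gamma)$ with $\gamma\neq0$. By (\ref{comp}), the degree of $((u^\circ)^2+2v^\circ)'$ is at most $\delta+2\epsilon<2\delta+\epsilon$. Hence $d((u^\circ)^2+2v^\circ)<2\delta$, which forces $d(u^\circ)=\delta$ and $d(v^\circ)=2\delta$. Now $2(u^\circ v^\circ)'$ has degree $3\delta+\epsilon$. But it equals $v^\circ_t-v^\circ_{xx}$, whose degree is at most $2\delta+2\epsilon$. This contradiction proves (\ref{bal}).

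\medskip
\noindent{\em Step 3. The coefficients of $R$ span a finite-dimensional space.} A component of $R^{(s)}$ is a linear combination of products of derivatives of components of the fields. In each product, at most $L$ factors do not come from $u^\circ$ or $v^\circ$. By (\ref{bal}), its degrees (b) and (c) are bounded independently of $s$. Its poles lie along the finitely many $\pi$ at which the fields have poles.

Fix such a $\pi$. We bound the pole orders of the $\zeta^I$-components of the coefficients of $X_1,\dots,X_4$, uniformly in $s$, by induction on $|I|$. These components, again written $X_i$, satisfy (\ref{X}) with $(u,v,\mu,\nu)$ replaced by $(u^\circ,v^\circ,0,0)$, up to source terms. The sources involve only proper subsets of $I$, so their pole orders are already bounded.

Put $\varpi=\pi/\pi'$, so that $\varpi'\equiv1$ modulo $\pi$. By (\ref{bal}), $u_*=\varpi u^\circ$ and $v_*=\varpi^2v^\circ$ are regular along $\pi$. If $(X_1,X_2)\neq0$, write
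\[
X_1=\xi_1\varpi^{-\ell-1},\qquad X_2=\xi_2\varpi^{-\ell},
\]
with $\xi_1,\xi_2$ regular and not both zero modulo $\pi$. If $\ell>0$ exceeds the pole orders of the sources, the most singular terms give
\[
(\ell+1)(\ell+2-2u_*)\xi_1\equiv2\ell v_*\xi_2,\qquad
2(\ell+1)\xi_1\equiv-\ell(\ell+1+2u_*)\xi_2 .
\]
Therefore
\[
(\ell+2-2u_*)(\ell+1+2u_*)+4v_*\equiv0\pmod\pi ,
\]
which holds for at most two integers $\ell$. In the same way, a pole of large order $\ell$ in $X_3$ or $X_4$ requires $\ell+1\pm2u_*\equiv0$. This completes the induction, and (\ref{rest}) extends the bound to all entries of $R$.

Thus the components of all the $R^{(s)}$ have a common denominator $\Delta\in{\cal E}$. Their numerators have bounded degrees (b) and (c), so they involve only a fixed finite set of monomials $x^me^{\gamma x}$.

Choose $t_0$ at which the nonzero coefficients of $\Delta$, and of the numerators and denominators of the components of the fields, are finite and nonzero. Until the last paragraph of the proof we put $t=t_0$. By continuity in $t$, the entries of $R$ belong to
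\[
{\cal F}\otimes\Lambda\otimes\C((z^{-1})),
\]
where ${\cal F}\subset\C(x,E_1,\dots,E_r)$ has finite dimension over $\C$. By case (d) of (\ref{bal}) there are $k,c\in\C$ such that
\[
u^\circ=k+\mbox{lower terms},\qquad v^\circ=c+\mbox{lower terms}.
\]

\medskip
\noindent{\em Step 4. Rationality.} Introduce $\lambda$ by
\[
z=\lambda+\frac{c}{\lambda-k},\qquad\mbox{so that}\qquad
(z-k)^2-4c=\Big(\lambda-k-\frac c{\lambda-k}\Big)^2 .
\]
Then $\C(z)\subset\C(\lambda)\subset\C((\lambda^{-1}))=\C((z^{-1}))$. The equation $M'=[\A,M]$ is linear, with coefficients polynomial in $z$. It is therefore preserved when a $\C(z)$-linear map is applied to the factor $\C((z^{-1}))$.

The body of $R$ consists of a $2\times2$ idempotent $R_0$ of rank one, bordered by zeros. Apply to $2R_0-1$ a $\C(z)$-linear map $\C((z^{-1}))\to\C(z)$ which does not annihilate it. We get a nonzero traceless solution $M_0$ of the $2\times2$ body equation, rational in $z$. By (\ref{comm}), applied to the body,
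\[
M_0=\kappa(2R_0-1),\qquad \kappa'=0,\qquad \kappa^2=-\det M_0 .
\]
Let $x^me^{\gamma x}M_*$ be the leading term of $M_0$ in the sense (d). Then
\[
\gamma M_*=[\A_*,M_*],\qquad \A_*=\begin{pmatrix}0&1\\-c&z-k\end{pmatrix}.
\]
The nonzero eigenvalues of $\mbox{ad}\,\A_*$ depend on $z$, whereas $\gamma\in\C$. So $\gamma=0$ and $M_*=\varrho\,(2\A_*-z+k)$ with $0\ne\varrho\in\C(z)$. Since $\det M_0$ is independent of $x$ and $\det M_*\ne0$, we get $m=0$ and
\[
\kappa=\pm\varrho(z)\Big(\lambda-k-\frac{c}{\lambda-k}\Big).
\]
Hence $R_0$ has entries in ${\cal F}\otimes\C(\lambda)$. If $c\ne0$, the involution $\lambda\mapsto\bar\lambda=k+c/(\lambda-k)$ fixes $z$ and changes the sign of $\kappa$. In that case
\begin{equation}\label{inv}
R_0(\lambda)=1-R_0(\bar\lambda).
\end{equation}

Now apply to $R$ a $\C(\lambda)$-linear projection of $\C((\lambda^{-1}))$ onto $\C(\lambda)$. The result $M$ is rational in $\lambda$, solves $M'=[\A,M]$, and has the same body as $R$. By (\ref{comm}),
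\[
M=\kappa_1R+M_1,\qquad \kappa_1'=0,\quad \kappa_1^\circ=1,\quad M_1^\circ=0,\quad RM_1=M_1R=0 .
\]
Since $M_1^{L+1}=0$, we have $M^{L+1}=\kappa_1^{L+1}R$. Thus
\[
R=M^{L+1}/\mbox{str}\,M^{L+1}
\]
is rational in $\lambda$, with a denominator independent of $x$.

\medskip
\noindent{\em Step 5. Polynomial wave functions.} It follows that $a=R_{12}/R_{22}$, $b=R_{32}/R_{22}$ and $\sigma$ are rational in $\lambda$. Expand the numerator of $R_{22}^\circ$ in powers of $\lambda-k$. We work near a point $x_0$ at which its highest and lowest nonzero coefficients do not vanish. We also require that $\Delta$, the denominators of the fields and, if $c\neq0$, the function $v^\circ$ do not vanish there. Then $a,b,\sigma$ have Laurent expansions at $\lambda=\infty$ and at $\lambda=k$ which converge uniformly for $x$ near $x_0$.

We replace the formal solution by the actual solution
\[
\Psi=\vartheta(\lambda)\exp\Big(\lambda x_0+\int_{x_0}^x\sigma\,dx\Big)\,(a,1,b)^T,
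\]
where the monic polynomial $\vartheta\in\C[\lambda]$ clears the denominators of $a$ and $b$ at $x_0$. It solves the linear system (\ref{lin}) with initial data entire in $\lambda$. So it extends holomorphically to all $\lambda\ne k$, and also to $\lambda=k$ if $c=0$. At infinity $\sigma=\lambda-u+O(\lambda^{-1})$, so $e^{-\lambda x}\Psi$ has at most a pole there.

If $c\ne0$ and $\lambda\to k$, then $\bar\lambda\to\infty$, and (\ref{inv}) and (\ref{exp}) give
\[
a^\circ(\lambda)=-\frac{R^\circ_{12}(\bar\lambda)}{R^\circ_{11}(\bar\lambda)}
=-\frac1{(a^*)^\circ(\bar\lambda)}=\frac z{v^\circ}+O(1).
\]
Hence $\sigma^\circ=z-u^\circ-v^\circ a^\circ$ is regular at $k$. The rest of $\sigma$ is nilpotent, so the exponential of its integral is a finite sum. Thus $\Psi$ has at most a pole at $k$, of order bounded in $x$. After multiplying $\vartheta$ by a power of $\lambda-k$, Liouville's theorem shows that $e^{-\lambda x}\Psi$ is a polynomial in $\lambda$.

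The row $\Psi^*=p^{-1}(R_{21},R_{22},R_{23})$ solves the second system in (\ref{lin}), and $e^{\lambda x}\Psi^*$ is rational in $\lambda$ of bounded degree. By linearity of that system, its finite poles lie at $k$ or at poles of $\Psi^*(x_0)$. We multiply $\Psi^*$ by a monic polynomial in $\C[\lambda]$ so that $e^{\lambda x}\Psi^*$ is a polynomial too.

\medskip
\noindent{\em Step 6. The Wronskians.} Define a column $P$ and a row $Q$ of differential operators by
\[
\Psi=(P_1,P_2,P_3)^Te^{\lambda x},\qquad
\Psi^*_j=e^{-\lambda x}\sum_s\lambda^sq_{js}(x),\quad Q_j=\sum_s\partial^s\circ q_{js}.
\]
Let $n$ be the order of $P_1$. By (\ref{exp}), $P_1$ and $P_2$ have the same invertible leading coefficient $1/q$, where $q'/q=u$, and $P_3$ has order less than $n$. The leading coefficient of $Q_2$ is $q$.

Write $\A=\A_0+zJ$ with $J=\mbox{diag}(0,1,0)$. Then (\ref{lin}) is equivalent to the pseudo-differential identities
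\begin{equation}\label{PQ}
(\partial-\A_0)P=JPZ,\qquad Q(\partial-\A_0)=ZQJ .
\end{equation}
The first of them reads
\begin{equation}\label{P}
\partial P_1=P_2,\qquad(\partial+u)P_2+vP_1+\nu P_3=P_2Z,\qquad\partial P_3=\mu P_1 .
\end{equation}
Near $x_0$, let $h_1,\dots,h_n$ be a $\Lambda_0$-basis of the even solutions of $P_1h=0$. Choose an even $h_0$ and an odd $\chi$ such that
\[
P_1h_0=1,\qquad P_2\chi=\nu .
\]
Then $h_0,\dots,h_n$ is a basis of the even kernel $V$ of $P_2$, and $F,G$ have nonzero bodies. By (\ref{P}), the quantities $\beta_j=-P_3h_j$, $j\ge1$, are odd constants.

We check (\ref{cond}). By (\ref{P}), $P_2Z$ is a differential operator. If $c\ne0$, this means that $\partial-k$ is a right factor of $P_2$, so $e^{kx}\in V$. Applying the middle identity of (\ref{P}) to $h_j$ gives $P_2(Zh_j)=-\nu\beta_j$. Hence $Zh_j+\chi\beta_j\in V$.

Next put $T=Q_2P_2$. By (\ref{PQ}),
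\[
ZT=Q(\partial-\A_0)P=TZ .
\]
If $w\,\partial^j$ were the highest term of $T$ with a nonconstant coefficient, then $[Z,T]$ would begin with $w'\partial^j\neq0$. So $T$ is monic with constant coefficients. The third entry of the second identity in (\ref{PQ}) is $Q_3\partial+Q_2\circ\nu=0$. Applying it to $1$ gives $T\chi=Q_2(\nu)=0$. Also $Th_j=0$ for all $j$. Therefore $h_0,\dots,h_n$ and $\chi$ are exponential polynomials.

It remains to recover the fields. Comparing orders and values on the $h_j$, we find
\[
P_1h=\frac{W(h_1,\dots,h_n,h)}{G},\qquad
P_3h=-\sum_{j=1}^n\beta_j\frac{F[h_j\to h]}{F}.
\]
Thus $q=G/F$, and (\ref{P}) gives
\[
u=\Big(\ln\frac GF\Big)',\quad
\nu=(P_1\chi)'=\Big(\frac{\Gamma}{G}\Big)',\quad
\mu=(P_3h_0)'=-\Big(\sum_j\beta_j\frac{F_j}{F}\Big)'.
\]
Further, $qy=(\lambda^n-(F'/F)\lambda^{n-1}+\cdots)e^{\lambda x}$. So the coefficient of $\lambda^{-1}$ in $(\ln qy)'=u+1/a$ is $-(\ln F)''$. By (\ref{exp}) it is also $c+u'-v$. Hence $v=c+(\ln G)''$. These are exactly the fields (\ref{subc}) of the tau functions (\ref{tau}).

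Finally, extend $h_j$ and $\chi$ to heat functions by $\exp((t-t_0)\partial^2)$. This operator acts on exponential polynomials and commutes with $\partial$, so (\ref{cond}) persists. Proposition \ref{p1} yields a solution which agrees with the given one at $t=t_0$. Both are holomorphic near $(x_0,t_0)$, and (\ref{comp}) determines all their $t$-derivatives there. Hence they coincide. \hfill$\Box$

\section{Kaup's Solitons}

In (\ref{kaup}), take $c>0$, $\sqrt c<\lambda_1<\dots<\lambda_N$ and $(-1)^{j-1}d_j>0$. Expanding in Vandermonde determinants shows that $F^\circ$ and $(-1)^NG^\circ$ are sums of real exponentials with positive coefficients. So the regular $N$-soliton solution has an extension which is smooth on $\mathbb{R}^2$ and contains $2N$ odd parameters.

The second logarithmic derivative of a positive sum of real exponentials is a variance of the exponents, so it is nonnegative and bounded. Therefore
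\begin{equation}\label{depth}
v^\circ\ \mbox{ and }\ v^\circ-u^\circ_x\ \mbox{ lie between two positive constants.}
\end{equation}
This holds whenever $c>0$ and each of $F^\circ,G^\circ$ is, up to sign, such a sum.

The fermions of (\ref{kaup}) need not be bounded. For $N=1$, the field $\mu=-\beta_1(1/h_1)'$ grows like $e^{ct}$ along the path of the soliton. Bounded fermions are produced by the two supersymmetries of (\ref{comp}). For an odd constant $\varepsilon$, these send $(u,v,\mu,\nu)$ to
\begin{equation}\label{susy}
(u-\varepsilon\mu,\ v,\ \mu,\ \nu+\varepsilon v)\quad\mbox{and}\quad
(u+\varepsilon\nu,\ v+\varepsilon\nu',\ \mu+\varepsilon(v-u'),\ \nu).
\end{equation}
The next statement, which is not restricted to elementary solutions, shows that they are the only source.

\begin{proposition}\label{p3}
Consider a smooth solution of (\ref{comp}) on $\mathbb{R}^2$ whose body is real and satisfies (\ref{depth}). Suppose that $\mu$ and $\nu$ are bounded.
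\begin{itemize}
\item[(i)] If $\mu,\nu\to0$ as $x\to+\infty$ at one time, then $\mu=\nu=0$.
\item[(ii)] If the four fields and each of their $x$-derivatives are bounded, then the solution arises from one with $\mu=\nu=0$ by finitely many transformations (\ref{susy}).
\end{itemize}
\end{proposition}

\noindent{\em Proof}: Suppose $(\mu,\nu)\neq0$, and let $\ell$ be the lowest Grassmann degree occurring in $\mu$ or $\nu$. For $|I|=\ell$, both $\nu_I$ and $v^\circ$ solve $w_t=(w'+2u^\circ w)'$. Define $s$ by the closed form
\[
ds=v^\circ dx+(v^\circ_x+2u^\circ v^\circ)\,dt .
\]
By (\ref{depth}), $(s,t)$ are coordinates ranging over all of $\mathbb{R}^2$. The bounded function $\rho=\nu_I/v^\circ$ satisfies $v^\circ\rho_t-s_t\rho_x=(v^\circ\rho_x)_x$. In the new coordinates this is
\[
\rho_t=\big((v^\circ)^2\rho_s\big)_s .
\]
A bounded solution on $\mathbb{R}^2$ of a uniformly parabolic equation in divergence form is constant. This is the Liouville theorem which follows from Moser's Harnack inequality \cite{moser}. Hence $\nu_I$ is a constant multiple of $v^\circ$.

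Similarly, $\mu_I$ and $v^\circ-u^\circ_x$ solve $w_t=(-w'+2u^\circ w)'$, and the same argument applies with time reversed. So the parts of degree $\ell$ of $\nu$ and $\mu$ are $\varepsilon_1v^\circ$ and $\varepsilon_2(v^\circ-u^\circ_x)$, with constants $\varepsilon_1,\varepsilon_2$ not both zero. By (\ref{depth}) this excludes decay, which proves (i).

For (ii), apply the two maps (\ref{susy}) with the parameters $-\varepsilon_1$ and $-\varepsilon_2$ respectively. This raises $\ell$ and preserves the hypotheses. After finitely many steps $\mu=\nu=0$, and each step is inverted by changing the sign of its parameter. \hfill$\Box$

\medskip
The usual supersymmetric Hirota ansatz keeps the exponentials of the bosonic tau functions and lets their coefficients depend on $\theta$ and on odd constants, for example through factors $e^{\theta\xi_j}$. Over the regular solitons above, (\ref{subc}) then makes $\mu$ and $\nu$ bounded and decaying, so they vanish by (i). This explains why that ansatz gives no fermionic version of Kaup's solitons.

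\section{Discussion}

The Wronskians (\ref{tau}) give exactly the elementary solutions of the sTB equation. The solutions of \cite{ly} belong to the case $c=0$, $n=0$. The question raised there has a two-part answer. Kaup's $N$-solitons do extend, within the same bilinear form and with $2N$ odd parameters. However, bounded and localized fermions, which exist on the zero background by (\ref{hankel}), cannot occur under (\ref{depth}).

The growth condition in Proposition \ref{p2} cannot be dropped. The rational solution $U=-x/(2t)$, $\alpha=0$ violates it, and so it is not given by (\ref{tau}) with exponential polynomials. We have not classified solutions of this self-similar kind, and we have not considered elliptic backgrounds or the higher flows.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: Some Identities}

For heat functions, the iterated Darboux transformation \cite{ms} states that $w=W(h_1,\dots,h_n,h)/F$ solves $w_t=w''+2(\ln F)''w$. Equivalently,
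\begin{equation}\label{A1}
H\,W(h_1,\dots,h_n)\cdot W(h_1,\dots,h_n,h)=0 .
\end{equation}
This is a polynomial identity in the $x$-derivatives of the entries, and it is linear in $h$. So it holds for even $h_j$ and for $h$ of either parity. Take $h=\chi$ and replace $h_j$ by $h_j+sh_0$. The coefficient of $s$ gives
\begin{equation}\label{A2}
HF\cdot G[h_j\to\chi]=HF_j\cdot\Gamma .
\end{equation}

If $c\,e(k)\in V$, then
\begin{equation}\label{A3}
\sum_{j=0}^nG[h_j\to Zh_j]=G'+c(x+2kt)G+\mbox{const}\cdot G .
\end{equation}
The part $\partial$ of $Z$ gives $G'$, so let $c\ne0$ and consider $\Sigma=\sum_jG[h_j\to\hat h_j]$. A constant change of basis in $V$ multiplies $\Sigma$ and $G$ by the same factor. Another choice of the $\hat h_j$ adds a constant multiple of $G$. We may therefore assume $h_0=e(k)$ and $\hat h_0=(x+2kt)e(k)$.

Dividing all the functions by $e(k)$ multiplies $\Sigma$ and $G$ by the same factor. We then have $h_0=1$, $\hat h_0=x+2kt$ and $\hat h_j'=h_j$. Let $|i_1,\dots,i_n|$ be the determinant whose rows are the derivatives of $(h_1,\dots,h_n)$ of the indicated orders. Expansion along the last column gives, for $n\ge1$,
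\begin{align*}
G[h_0\to\hat h_0]&=(x+2kt)G-(-1)^n|0,2,\dots,n|,\\
\sum_{j\ge1}G[h_j\to\hat h_j]&=(-1)^n\sum_{j\ge1}W(h_1',\dots,h_j,\dots,h_n')=(-1)^n|0,2,\dots,n| .
\end{align*}
The last equality holds because lowering the order of differentiation column by column gives the same sum as lowering it row by row. Thus $\Sigma=(x+2kt)G$, which is also clear for $n=0$. This proves (\ref{A3}).

To derive (\ref{X}), note that $X_1=pp^*$, $X_2=yp^*$, $X_3=\omega p^*$ and $X_4=y\omega^*$. We omit the terms in $\kappa$, which cancel in these products. By (\ref{lin}), the time equations of Step 1 become
\begin{gather*}
y_t=y''+2uy',\qquad p_t=p''+2(up)',\qquad \omega_t=\mu p+(2u\mu-\mu')y,\\
p^*_t=-{p^*}''+2u{p^*}',\qquad \omega^*_t=p^*\nu'-{p^*}'\nu+2up^*\nu .
\end{gather*}
With $y'=p$, $\omega'=\mu y$ and ${\omega^*}'=p^*\nu$, the product rule gives the last three equations of (\ref{X}), and also
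\[
X_{1,t}-X_1''-2uX_1'=2u'pp^*-2(p\,{p^*}')'.
\]
The first equation of (\ref{X}) then follows from two consequences of (\ref{lin}):
\begin{align*}
(p\,{p^*}')'&=u'pp^*-vX_2'+\omega^*\mu p-\nu\omega{p^*}',\\
\nu X_3'+\mu X_4'&=\nu\omega{p^*}'-\omega^*\mu p .
\end{align*}

\end{document}
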